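\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\ra}{\rightarrow}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\hatO}{\hat{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}

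\begin{document}
\title[Constancy of generalized Hodge-Tate weights]{A first-order proof of the constancy of generalized Hodge-Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimizu proved that the generalized Hodge-Tate weights of a $p$-adic local system on a geometrically connected smooth rigid analytic variety over a $p$-adic field are the same at all classical points. We give a short proof of this theorem. It uses the de Rham period sheaf only modulo $t^2$, and it reduces to rank one by taking the determinant of a diagonal block. The $p$-adic Simpson and Riemann-Hilbert correspondences, Fontaine's decompletion theory, and the theory of formal connections are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$. Building on Tate's analysis of the cyclotomic tower \cite{Tate}, Sen \cite{Sen} constructed a canonical endomorphism of $V\otimes_{\Q_p}\C_p$ for every $p$-adic Galois representation $V$ of $k$. Its characteristic polynomial $P_V\in k[s]$ is the \emph{Sen polynomial} of $V$, and the roots of $P_V$ are the \emph{generalized Hodge-Tate weights}. The weights can move when $V$ is deformed over a ring of coefficients. Shimizu discovered that they cannot move when $V$ runs through the stalks of a local system \cite[Theorem 1.1]{Shimizu}. The purpose of this paper is to give a simpler proof of his theorem.

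\begin{thm}[Shimizu; see Theorem~\ref{thm:main}]\label{intro:main}
Let $\bL$ be an \'etale $\Q_p$-local system on a geometrically connected smooth rigid analytic variety $X$ over $k$. Then there is one polynomial in $k[s]$ that is the Sen polynomial of $\bL_{\overline{x}}$ for every classical point $x\in X$. In particular, the multiset of generalized Hodge-Tate weights of $\bL_{\overline{x}}$ is independent of $x$.
\end{thm}

The version for the arithmetic Sen endomorphism, \cite[Theorem 1.2]{Shimizu}, follows as well (Corollary~\ref{cor:endomorphism}).

To explain what is simplified, we recall the original proof. It starts from the Simpson and Riemann-Hilbert correspondences of Liu and Zhu \cite{LZ}, which attach to $\bL$ a vector bundle with connection over a de Rham period ring. A relative form of Fontaine's decompletion theory, developed in \cite[\S 2]{Shimizu}, turns this into a formal connection in the variable $t$ whose residue is the Sen endomorphism. The structure theory of regular singular connections then shows that the eigenvalues of the residue are constant \cite[\S 4]{Shimizu}. The later treatments known to us keep this framework. Petrov globalized the decompletion \cite{Petrov}, and Gao, Min and Wang extended it to an equivalence of categories modulo every power of $t$ (see \cite[Theorem 1.7]{GW}).

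Our proof uses Sen's method only modulo $t$. Locally on $X$, the method gives a matrix $U_\gamma$ over an affinoid algebra $A_m$ such that $\log U_\gamma/\log q$ has the Sen polynomial as its characteristic polynomial at each classical point. Here $\gamma$ is an automorphism of the toric tower with cyclotomic character $q=1+p^m$. Two observations then finish the proof.

The first is that passing to coefficients modulo $t^2$ requires no further analysis. We lift Sen's basis arbitrarily and push out along Tate's normalized trace. This gives a cocycle with values in $\GL_r(A_m[t]/(t^2))$. The element $\gamma$ and a geometric generator $\sigma$ act on $A_m[t]/(t^2)$ by
\begin{equation}\label{eq:action}
 \gamma(a+bt)=a+qbt,\qquad \sigma(a+bt)=a+(b+Da)t,
\end{equation}
where $D$ is a coordinate vector field, and they satisfy $\gamma\sigma=\sigma^q\gamma$.

The second is that this relation can be analyzed in rank one, where it says exactly that $D(U_\gamma)=0$. In higher rank, sorting the eigenvalues of $U_\gamma$ modulo $q^{\Z}$ makes the cocycle block diagonal modulo $t$. Since $t^2=0$, the determinant of each diagonal block is again a cocycle. Thus $D$ kills the product of the eigenvalues in each block, and hence each eigenvalue.

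Let us indicate what is borrowed. The idea of obtaining constancy from the compatibility of the arithmetic and geometric actions on de Rham periods is Shimizu's, and he points to a precursor in the work of Andreatta and Brinon \cite{AB}. The decompletion in Theorem~\ref{thm:decompletion} is a form of a known result (cf.~\cite{Brinon}, \cite{AB}, \cite[Proposition 2.8]{LZ}). We prove it in full by the method of Tate and Sen \cite{Tate, Sen, BC}. The unipotence of the geometric action comes from Grothendieck's monodromy argument, as in \cite{LZ}. Sorting exponents modulo $\Z$ is classical for differential equations, and it is applied to Sen endomorphisms in \cite{Shimizu} and \cite{Petrov}. Our contribution is the pair of observations above (Propositions~\ref{prop:pushout} and \ref{prop:determinant}). The only results of $p$-adic Hodge theory that we quote in proving Theorem~\ref{intro:main} are Sen's theory over a field and the basic properties of Scholze's pro-\'etale sheaves; they are listed in Subsection~\ref{subsection:review}.

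Section~\ref{section:decompletion} treats decompletion over the toric tower, and Section~\ref{section:polynomial} applies it to local systems. Section~\ref{section:constancy} contains the two observations and the proof of Theorem~\ref{intro:main}. Section~\ref{section:related} deduces the statement on the arithmetic Sen endomorphism.

\medskip
\noindent\textbf{Conventions.}
Rigid analytic varieties are regarded as adic spaces, and the pro-\'etale site is that of \cite{Scholze}. A $\Q_p$-local system has, by definition, a $\Z_p$-lattice \'etale locally; no global lattice is assumed. We write $\chi$ for the cyclotomic character and normalize $|p|=p^{-1}$. The norm of a matrix is the maximum of the norms of its entries. If a group acts semilinearly on a free module with basis $e=(e_1,\ldots,e_r)$, the \emph{cocycle} of $e$ is defined by $g(e)=eU_g$. It satisfies $U_{gh}=U_g\,g(U_h)$, and the cocycle of the basis $eS$ is $S^{-1}U_g\,g(S)$.

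\section{Sen's decompletion theory for the toric tower}\label{section:decompletion}

\subsection{Set-up}

We work over $\Q_p$ rather than $k$, which makes Tate's estimates explicit. Let $\bT^d$ be the affinoid torus with coordinate ring $\Q_p\langle T_1^{\pm1},\ldots,T_d^{\pm1}\rangle$. Let $Y=\Spa(A,A^\circ)$ be an affinoid with a \emph{toric chart}, that is, a map $Y\ra\bT^d$ that is a composite of rational embeddings and finite \'etale maps. Let $K$ be the completion of $\Q_p(\mu_{p^\infty})$. For $m\geq1$ we set
\begin{align*}
 A_m&:=A\otimes_{\calO(\bT^d)}\Q_p(\mu_{p^m})\langle T_1^{\pm1/p^m},\ldots,T_d^{\pm1/p^m}\rangle,\\
 R&:=A\,\hat{\otimes}_{\calO(\bT^d)}\,K\langle T_1^{\pm1/p^\infty},\ldots,T_d^{\pm1/p^\infty}\rangle.
\end{align*}
The spaces $Y_m:=\Spa(A_m,A_m^\circ)$ are finite \'etale covers of $Y$, possibly disconnected. The tower $Y_\infty:=\varprojlim_m Y_m$ is a torsor over $Y_m$ under
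\[
 \Gamma_m=(p^m\Z_p)^d\rtimes(1+p^m\Z_p),
\]
and $\chi$ is the projection to the second factor.

It is convenient to treat the roots of unity as one more variable. Fix a compatible system $(\zeta_{p^n})$ of primitive $p^n$-th roots of unity and put $\zeta^{j/p^n}:=\zeta_{p^n}^j$. A \emph{monomial} is an element
\[
 T^a:=T_1^{a_1}\cdots T_d^{a_d}\zeta^{a_{d+1}},\qquad a\in\Z[1/p]^{d+1}.
\]
Let $I_m:=(\Z[1/p]\cap[0,p^{-m}))^{d+1}$. The monomials $T^a$ with $a\in I_m$ form a basis of $\Z_p[\mu_{p^\infty}][T_i^{\pm1/p^\infty}]$ over $\Z_p[\mu_{p^m}][T_i^{\pm1/p^m}]$. Therefore
\begin{equation}\label{eq:expansion}
 R=\widehat{\bigoplus}_{a\in I_m}A_mT^a.
\end{equation}
We define a norm on $R$ by taking $m=1$ and putting $|\sum f_aT^a|:=\max_a|f_a|_{\sup}$. Since $A_1$ is reduced, this norm defines the topology of $R$. It is submultiplicative, and monomials have norm $1$. The decomposition \eqref{eq:expansion} is orthogonal for every $m$, because it is obtained by grouping the terms of the one for $m=1$.

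The group $\Gamma_m$ acts $A_m$-linearly on $R$ and permutes the monomials that do not lie in $A_m$. Hence it acts by isometries, and it commutes with the $A_m$-linear projection
\[
 \pi\colon R\ra A_m
\]
onto the term $a=0$ of \eqref{eq:expansion}. This projection is Tate's normalized trace.

Now let $m\geq2$ and $q:=1+p^m$. Then $\Gamma_m$ is topologically generated by the elements $\sigma_1,\ldots,\sigma_{d+1}$ given by
\[
 \sigma_i(T^a)=\zeta^{p^ma_i}T^a.
\]
We write $\gamma:=\sigma_{d+1}$, so that $\chi(\gamma)=q$. The elements $\sigma_1,\ldots,\sigma_d$ commute with each other, topologically generate $\Ker\chi$, and satisfy
\begin{equation}\label{eq:relation}
 \gamma\sigma_i=\sigma_i^q\gamma\qquad(1\leq i\leq d).
\end{equation}

For $0\leq i\leq d+1$, let $R_i$ be the part of \eqref{eq:expansion} where $a_1=\cdots=a_i=0$. It is a closed $\Gamma_m$-stable subring on which $\sigma_1,\ldots,\sigma_i$ act trivially. We have $R_0=R$ and $R_{d+1}=A_m$. For $i\geq1$ there is an orthogonal decomposition of $R_i$-modules
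\[
 R_{i-1}=R_i\oplus R_i',
\]
where $R_i'$ is the part of $R_{i-1}$ with $a_i\neq0$.

\begin{lem}\label{lem:Tate}
For $1\leq i\leq d+1$, the map $\sigma_i-1$ is bijective on $R_i'$, and its inverse has norm at most $p$.
\end{lem}

\begin{proof}
Split $R_i'$ into orthogonal summands according to the exact denominator $p^n$ of $a_i$, where $n>m$. Each summand is stable under $\sigma_i$. Fix $n$ and put $l=p^{n-m-1}$. Then $\sigma_i^l$ multiplies $T^a$ by $\zeta^{ca_i}$, where $c=lp^m$ if $i\leq d$ and $c=q^l-1$ if $i=d+1$. In both cases $c$ has valuation $n-1$, so $\zeta^{ca_i}$ is a primitive $p$-th root of unity. Thus $\sigma_i^l-1$ has an inverse of norm at most $p$ on this summand. The inverse of $\sigma_i-1$ there is $(1+\sigma_i+\cdots+\sigma_i^{l-1})(\sigma_i^l-1)^{-1}$.
\end{proof}

\subsection{The decompletion}

\begin{thm}\label{thm:decompletion}
Let $M$ be a free $R$-module of rank $r$ with a continuous semilinear action of $\Gamma_2$. Then there are $m\geq2$ and a basis of $M$ whose cocycle satisfies
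\[
 U_g\in\GL_r(A_m)\quad\text{and}\quad|U_g-1|\leq p^{-2}\qquad(g\in\Gamma_m).
\]
\end{thm}

We remove one variable at a time using the following lemma.

\begin{lem}\label{lem:Sen}
Let $1\leq i\leq d+1$ and $\sigma=\sigma_i$.
\begin{enumerate}
\item[(i)] Let $U\in M_r(R_{i-1})$ with $|U-1|\leq\delta\leq p^{-3}$. Then $S^{-1}U\sigma(S)\in M_r(R_i)$ for some $S\in\GL_r(R_{i-1})$ with $|S-1|\leq p\delta$.
\item[(ii)] Let $U,U'\in M_r(R_i)$ with $|U-1|,|U'-1|\leq p^{-2}$. If $V\in M_r(R_{i-1})$ satisfies $\sigma(V)=UVU'$, then $V\in M_r(R_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $U=1+u$. We look for $v\in M_r(R_i')$ and $w\in M_r(R_i)$ with $U\sigma(1+v)=(1+v)(1+w)$, that is,
\[
 (\sigma-1)v-w=vw-u-u\sigma(v).
\]
By Lemma~\ref{lem:Tate}, the left side defines a bijection $\Lambda\colon M_r(R_i')\times M_r(R_i)\ra M_r(R_{i-1})$ whose inverse has norm at most $p$. On the ball $|v|,|w|\leq p\delta$, the right side $\Phi(v,w)$ has norm at most $\delta$ and Lipschitz constant at most $p\delta$. So $\Lambda^{-1}\Phi$ maps the ball to itself with Lipschitz constant at most $p^2\delta<1$. Take its fixed point and put $S=1+v$.

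(ii) The component $V'$ of $V$ in $M_r(R_i')$ satisfies the same equation. By Lemma~\ref{lem:Tate},
\[
 |V'|\leq p\,|\sigma(V')-V'|=p\,|UV'U'-V'|\leq p^{-1}|V'|.
\]
Hence $V'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decompletion}]
Start with any basis and fix $m\geq 2$ such that $|U_g-1|\leq p^{-d-3}$ on $\Gamma_m$. We show by induction on $i\leq d+1$ that some basis satisfies
\[
 U_g\in\GL_r(R_i)\quad\text{and}\quad|U_g-1|\leq p^{i-d-3}\qquad(g\in\Gamma_m).
\]
Assume this for $i-1$, and change the basis by applying Lemma~\ref{lem:Sen}(i) to $U_{\sigma_i}$. The new cocycle takes values in $\GL_r(R_{i-1})$, satisfies the required bound, and has $U_{\sigma_i}\in\GL_r(R_i)$.

Suppose $i\leq d$. By continuity, $U_h\in\GL_r(R_i)$ for all $h$ in the subgroup $\sigma_i^{\Z_p}$, which is normal in $\Gamma_m$. Given $g\in\Gamma_m$, write $\sigma_ig=gh$ with $h$ in this subgroup. Then $\sigma_i(U_g)=U_{\sigma_i}^{-1}\,U_g\,g(U_h)$, so $U_g\in\GL_r(R_i)$ by Lemma~\ref{lem:Sen}(ii).

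Suppose $i=d+1$, and let $j\leq d$. Since $\sigma_j$ fixes $R_d$, the relation \eqref{eq:relation} gives $U_\gamma\,\gamma(U_{\sigma_j})=U_{\sigma_j}^qU_\gamma$. Hence $N_j:=\log U_{\sigma_j}$ satisfies
\begin{equation}\label{eq:N}
 \gamma(N_j)=(qU_\gamma^{-1})\,N_j\,U_\gamma.
\end{equation}
By Lemma~\ref{lem:Sen}(ii), $N_j$ has entries in $A_m$, and so does $U_{\sigma_j}=\exp N_j$. Thus the cocycle takes values in $\GL_r(A_m)$ on a set of topological generators, and therefore on $\Gamma_m$.
\end{proof}

\begin{rem}\label{rem:unipotent}
Since $\Gamma_m$ fixes $A_m$, the resulting map $g\mapsto U_g$ is a continuous homomorphism, and \eqref{eq:N} says that $N_j$ is conjugate to $qN_j$. So $\tr N_j^n=0$ for all $n\geq1$, and $N_j$ is nilpotent by Newton's identities and the Cayley-Hamilton theorem. Hence $U_{\sigma_1},\ldots,U_{\sigma_d}$ are unipotent.
\end{rem}

\section{The Sen polynomial of a $p$-adic local system}\label{section:polynomial}

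\subsection{Review of results of Sen and Scholze}\label{subsection:review}

Let $F$ be a finite extension of $\Q_p$ with absolute Galois group $G_F$. Sen's polynomial $P_V\in F[s]$ is defined for every finite-dimensional continuous semilinear $\C_p$-representation $V$ of $G_F$. His construction \cite[\S 2]{Sen} gives the following properties.
\begin{enumerate}
\item[(S1)] $P_V$ is multiplicative in short exact sequences, and it is unchanged by restriction to an open subgroup of $G_F$.
\item[(S2)] If $\phi\in M_r(F)$ and $V$ has a basis whose cocycle is $\exp(\log\chi(g)\,\phi)$ on an open subgroup, then $P_V=\det(s-\phi)$.
\end{enumerate}

Let $Y$ be as in Section~\ref{section:decompletion}. We use the completed structure sheaves $\hatO^+$ and $\hatO=\hatO^+[1/p]$ on $Y_{\proet}$, and the sheaf of $\Q_p$-algebras $\bB_2:=\bB_{\dR}^+/\Fil^2$. We need three facts from \cite{Scholze}.
\begin{enumerate}
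\item[(P1)] (Lemmas 3.16 and 4.2.) The sheaf $\hatO^+$ is $p$-torsion free and $p$-adically complete, and $\hatO^+/p^n$ is pulled back from $Y_{\et}$. For a sheaf pulled back from $Y_{\et}$, every section over $Y_\infty$ comes from some $Y_m$.
\item[(P2)] (Example 4.4 and Lemmas 4.5, 4.6 and 4.10.) The object $Y_\infty$ is affinoid perfectoid, $\hatO(Y_\infty)=R$, and $R^+:=\hatO^+(Y_\infty)$ is open and bounded in $R$. For $i>0$, the group $H^i(Y_\infty,\hatO^+)$ is killed by the maximal ideal $\mathfrak m_K$ of $\calO_K$. Consequently $\mathfrak m_K$ kills $H^1(Y_\infty,\hatO^+/p)$, and $H^1(Y_\infty,\hatO)=0$.
\item[(P3)] (Section 6.) Put $\varepsilon=(1,\zeta_p,\zeta_{p^2},\ldots)$ and $t=[\varepsilon]-1\in\bB_2(Y_\infty)$. Over $Y_\infty$ there is an exact sequence
\[
 0\ra\hatO\xrightarrow{\ t\ }\bB_2\xrightarrow{\ \theta\ }\hatO\ra0.
\]
Here $t^2=0$, $g(t)=\chi(g)t$, and $\theta$ is a ring homomorphism. It sends the Teichm\"uller lift $[T_i^\flat]$ of $T_i^\flat=(T_i,T_i^{1/p},\ldots)$ to $T_i$.
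\end{enumerate}

\subsection{Interpolation of the Sen polynomials}\label{subsection:interpolation}

Let $\bL$ be a $\Z_p$-local system of rank $r$ on $Y$ such that $\bL/p$ is trivial, and let $\hat{\bL}$ be the associated sheaf on $Y_{\proet}$. Put $\calE^+:=\hat{\bL}\otimes_{\hat{\Z}_p}\hatO^+$ and $\calE:=\calE^+[1/p]$.

\begin{lem}\label{lem:free}
The restriction of $\calE$ to $Y_\infty$ is free of rank $r$ over $\hatO$, and $\Gamma_2$ acts continuously on the free $R$-module $\calE(Y_\infty)$.
\end{lem}

\begin{proof}
This is a standard approximation argument. The sheaf $\calE^+$ is locally free over $\hatO^+$, so it is $p$-torsion free and $p$-adically complete. By assumption $\calE^+/p\cong(\hatO^+/p)^r$. Choose $\varpi,\varpi_1,\varpi_2,\ldots\in\mathfrak m_K$ such that $|\varpi|>|p|$ and every product $\varpi_1\cdots\varpi_n$ divides $\varpi$.

Let $b_1\in(\calE^+/p)(Y_\infty)$. The obstruction to lifting a section from $\calE^+/p^n$ to $\calE^+/p^{n+1}$ lies in $H^1(Y_\infty,\calE^+/p)$. By (P2) we can therefore choose successively $b_{n+1}\in(\calE^+/p^{n+1})(Y_\infty)$ lifting $\varpi_nb_n$. The sections $\varpi(\varpi_1\cdots\varpi_{n-1})^{-1}b_n$ are compatible, and they define a section of $\calE^+$ lifting $\varpi b_1$. Dividing it by $\varpi$ gives a section of $\calE^+$ congruent to $b_1$ modulo $p/\varpi$.

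Apply this to a basis of $\calE^+/p$. We obtain a map $(\hatO^+)^r\ra\calE^+$ over $Y_\infty$ that is an isomorphism modulo $p/\varpi$, and hence an isomorphism. By (P1), for each $n$ the resulting basis is fixed modulo $p^n$ by some $\Gamma_m$. Its cocycle is then congruent to $1$ modulo $p^nR^+$ on $\Gamma_m$, which proves continuity.
\end{proof}

Apply Theorem~\ref{thm:decompletion} to $\calE(Y_\infty)$. We fix the resulting integer $m$, basis $e$ and cocycle $(U_g)$, and we set
\[
 \phi:=\frac{\log U_\gamma}{\log q}\in M_r(A_m).
\]

\begin{prop}\label{prop:specialization}
For every classical point $y\in Y_m$, the Sen polynomial of $\bL_{\overline{y}}[1/p]$ is $\det(s-\phi(y))$.
\end{prop}

\begin{proof}
Lift the geometric point $\overline{y}$ to the tower $Y_\infty$. This gives a map $R\ra\C_p$ extending $A_m\ra k(y)$, and a continuous homomorphism $\iota\colon G_{k(y)}\ra\Gamma_m$ for which $R\ra\C_p$ is equivariant. In particular, $\iota$ is compatible with $\chi$. The pullback of $e$ is a basis of $\bL_{\overline{y}}\otimes_{\Z_p}\C_p$ with cocycle $U_{\iota(g)}(y)$. In other words,
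\[
 \bL_{\overline{y}}\otimes_{\Z_p}\C_p\cong V\otimes_{k(y)}\C_p,
\]
where $V=k(y)^r$ is the linear representation $g\mapsto U_g(y)$ of $\Gamma_m$.

By Remark~\ref{rem:unipotent}, $\sigma_1,\ldots,\sigma_d$ act on $V$ by commuting unipotent operators. Taking successive invariants under the normal subgroup $\Ker\chi$, we get a finite $\Gamma_m$-stable filtration of $V$ on whose graded pieces $\Ker\chi$ acts trivially. On each graded piece $g$ acts by $\exp(\log\chi(g)\,\phi(y))$, since this is true for the topological generator $\gamma$ of $\Gamma_m/\Ker\chi$. Now apply (S1) and (S2).
\end{proof}

\section{Constancy of generalized Hodge-Tate weights}\label{section:constancy}

\subsection{The cocycle modulo $t^2$}

We keep the notation of Subsection~\ref{subsection:interpolation}.

\begin{prop}\label{prop:pushout}
There are $\Q_p$-linear derivations $D_1,\ldots,D_d$ of $A_m$ with $D_j(T_i)=p^m\delta_{ij}T_i$, and an action of $\Gamma_m$ on the ring $A_m[t]/(t^2)$ with
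\[
 \gamma(a+bt)=a+qbt,\qquad\sigma_j(a+bt)=a+(b+D_ja)t\quad(1\leq j\leq d),
\]
such that $(U_g)$ lifts to a cocycle with values in $\GL_r(A_m[t]/(t^2))$.
\end{prop}

No continuity is asserted here, and none will be needed.

\begin{proof}
Put $B:=\bB_2(Y_\infty)$. By (P2) and (P3), $\theta\colon B\ra R$ is surjective with square-zero kernel $tR\cong R$. Tensoring the sequence in (P3) with $\hat{\bL}$ gives
\[
 0\ra\calE\ra\hat{\bL}\otimes_{\hat{\Z}_p}\bB_2\ra\calE\ra0.
\]
We have $H^1(Y_\infty,\calE)=0$ by Lemma~\ref{lem:free} and (P2). So $e$ lifts, and any lift is a $B$-basis of $(\hat{\bL}\otimes\bB_2)(Y_\infty)$ by the five lemma. The cocycle of such a basis lifts $(U_g)$, and hence takes values in $\GL_r(\theta^{-1}(A_m))$.

Since $\pi$ is $A_m$-linear and $\Gamma_m$-equivariant, $t\Ker\pi$ is a $\Gamma_m$-stable ideal of the ring $\theta^{-1}(A_m)$. We map the cocycle to the quotient
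\[
 \calA:=\theta^{-1}(A_m)/t\Ker\pi.
\]
It remains to identify $\calA$. There is an exact sequence
\[
 0\ra tA_m\ra\calA\xrightarrow{\ \theta\ }A_m\ra0,
\]
and $\gamma$ acts by $q$ on the left term and by $1$ on the right term. As $q\neq1$, we get $\calA=\calA^{\gamma=1}\oplus tA_m$, and $\theta$ identifies the subring $\calA^{\gamma=1}$ with $A_m$. Thus $\calA=A_m[t]/(t^2)$, with the stated action of $\gamma$.

For $j\leq d$, the $\Q_p$-algebra automorphism $\sigma_j$ is trivial on both ends of the sequence. It therefore has the stated form for a $\Q_p$-linear derivation $D_j$. Finally, $[T_i^\flat]$ is the $\gamma$-invariant lift of $T_i$, and
\[
 \sigma_j[T_i^\flat]=[\varepsilon]^{p^m\delta_{ij}}[T_i^\flat]=(1+p^m\delta_{ij}t)[T_i^\flat].
\]
This gives $D_j(T_i)=p^m\delta_{ij}T_i$.
\end{proof}

\subsection{Determinants of diagonal blocks}

This subsection is purely algebraic. Let $F$ be a field of characteristic $0$ with a derivation $D$, and let $q\geq2$ be an integer. Define automorphisms $\gamma$ and $\sigma$ of $F[t]/(t^2)$ by \eqref{eq:action}; they satisfy $\gamma\sigma=\sigma^q\gamma$. A bar denotes reduction modulo $t$.

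\begin{prop}\label{prop:determinant}
Let $U,W\in\GL_r(F[t]/(t^2))$ satisfy
\begin{equation}\label{eq:cocycle}
 U\,\gamma(W)=W\,\sigma(W)\cdots\sigma^{q-1}(W)\,\sigma^q(U),
\end{equation}
and assume that $\overline{W}$ is unipotent. Then $D$ kills the coefficients of the characteristic polynomial of $\overline{U}$.
\end{prop}

\begin{proof}
First let $r=1$. Then $W=1+bt$, so $\sigma(W)=W$ and $\gamma(W)=1+qbt=W^q$. Thus \eqref{eq:cocycle} reads
\[
 U=\sigma^q(U)=U+qD(\overline{U})t,
\]
and $D(\overline{U})=0$.

In general, $D$ extends to an algebraic closure of $F$, so we may assume that $F$ is algebraically closed. It suffices to show that $D$ kills every eigenvalue of $\overline{U}$. Reducing \eqref{eq:cocycle} gives $\overline{U}\,\overline{W}=\overline{W}^{\,q}\,\overline{U}$. Hence the nilpotent matrix $N=\log\overline{W}$ satisfies $\overline{U}N=qN\overline{U}$, and it maps the generalized $\lambda$-eigenspace of $\overline{U}$ into the generalized $q\lambda$-eigenspace. For $c\in F^\times/q^{\Z}$, let $V_c$ be the sum of the generalized eigenspaces with eigenvalue in $c$. Then both $\overline{U}$ and $\overline{W}=\exp N$ preserve each summand of $F^r=\bigoplus_cV_c$.

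Equation \eqref{eq:cocycle} says that the semilinear operators $U\gamma$ and $W\sigma$ satisfy the same relation as $\gamma$ and $\sigma$. It is therefore preserved when we replace $(U,W)$ by $(S^{-1}U\gamma(S),S^{-1}W\sigma(S))$ with $S\in\GL_r(F)$. This conjugates $\overline{U}$ and $\overline{W}$ by $S$, so we may assume that they are block diagonal, with one block for each nonzero $V_c$.

Let $G\subset\GL_r(F[t]/(t^2))$ be the group of matrices that are block diagonal of this shape modulo $t$. For $H\in G$, let $\det_c(H)$ be the determinant of the diagonal block $H_{cc}$. The off-diagonal blocks are divisible by $t$, and $t^2=0$, so
\[
 (HH')_{cc}=H_{cc}H'_{cc}\qquad(H,H'\in G).
\]
Hence $\det_c$ is a homomorphism on $G$. It commutes with $\gamma$ and $\sigma$, which act entrywise and preserve $G$. So $\det_c(U)$ and $\det_c(W)$ satisfy \eqref{eq:cocycle}, and $\det_c(W)\equiv1\pmod t$. The case $r=1$ shows that $D$ kills $\det(\overline{U}|V_c)$.

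If $\lambda\in c$ is an eigenvalue of $\overline{U}$, this determinant equals $q^j\lambda^n$, with $j\in\Z$ and $n=\dim V_c\geq1$. Thus $nq^j\lambda^{n-1}D(\lambda)=0$, and $D(\lambda)=0$.
\end{proof}

\subsection{Proof of the constancy}

\begin{thm}\label{thm:main}
Let $k$ be a finite extension of $\Q_p$, and let $\bL$ be an \'etale $\Q_p$-local system on a connected smooth rigid analytic variety $X$ over $k$. There is a polynomial $P_{\bL}\in\calO(X)[s]$ whose value at every classical point $x$ is the Sen polynomial of $\bL_{\overline{x}}$. Its coefficients lie in a subfield of $\calO(X)$ that is finite over $k$. If $X$ is geometrically connected, then $P_{\bL}\in k[s]$.
\end{thm}

\begin{proof}
Regard $X$ as a smooth variety over $\Q_p$. Smooth varieties locally admit toric charts (\cite[Corollary 1.6.10 and Lemma 2.2.8]{Huber}; cf.~\cite[Lemma 5.2]{Scholze}). So $X$ has an \'etale covering by affinoids $Y$ with toric charts, on each of which $\bL$ has a lattice that is trivial modulo $p$. For each $Y$, take $m$, $(U_g)$ and $\phi$ as in Subsection~\ref{subsection:interpolation}.

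Let $Z$ be a connected component of $Y_m$. The ring $\calO(Z)$ is a regular domain. Its elements that are algebraic over $\Q_p$ form a field $k_Z$, which embeds into the residue field at any classical point. So $k_Z$ is finite over $\Q_p$ and closed in $\calO(Z)$. We claim that
\begin{equation}\label{eq:local}
 P_Z:=\det(s-\phi|_Z)\in k_Z[s].
\end{equation}

The derivations $D_j$ of Proposition~\ref{prop:pushout} kill idempotents, so they act on $\calO(Z)$ and on its fraction field. By \eqref{eq:relation}, the values of the lifted cocycle at $\gamma$ and $\sigma_j$ satisfy \eqref{eq:cocycle} with $D=D_j$. Remark~\ref{rem:unipotent} and Proposition~\ref{prop:determinant} show that every coefficient $f$ of the characteristic polynomial of $U_\gamma|_Z$ is killed by $D_1,\ldots,D_d$.

Choose a classical point $z\in Z$. Since $Z\ra\bT^d$ is \'etale, the completed local ring at $z$ is $k(z)[[u_1,\ldots,u_d]]$ with $u_i=T_i-T_i(z)$, and $\calO(Z)$ embeds into it. By the Leibniz rule, $D_j$ extends continuously to this ring. The extension is $\Q_p$-linear, so it kills $k(z)$, and hence it equals $p^mT_j\,\partial/\partial u_j$. Thus $f$ is a constant power series, and $f\in k_Z$.

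It follows that $\tr(U_\gamma^n|_Z)\in k_Z$ for all $n\geq0$. Each $\phi^n$ is a limit of polynomials in $U_\gamma$ with coefficients in $\Q_p$, so $\tr(\phi^n|_Z)\in k_Z$ as well. Newton's identities give \eqref{eq:local}.

We now glue. The maps $Z\ra X$ form an \'etale covering. By Proposition~\ref{prop:specialization} and (S1), the pullbacks of $P_Z$ and $P_{Z'}$ to the reduced space $Z\times_XZ'$ agree at all classical points, so they are equal. Hence the $P_Z$ descend to a polynomial $P_{\bL}\in\calO(X)[s]$ with the required values.

Let $f$ be a coefficient of $P_{\bL}$. The minimal polynomials over $k$ of $f|_Z\in k_Z$ and $f|_{Z'}\in k_{Z'}$ coincide whenever $Z\times_XZ'$ is nonempty. The images of the $Z$ form an open covering of the connected space $X$, so all these minimal polynomials are equal, and $f$ is algebraic over $k$. The coefficients of $P_{\bL}$ thus generate a finite $k$-subalgebra $k'\subset\calO(X)$. It is a field because $X$ is reduced and connected. If $X$ is geometrically connected, then $k'\otimes_kk'\subset\calO(X\times_kk')$ has no nontrivial idempotents, which forces $k'=k$.
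\end{proof}

\section{Applications and related topics}\label{section:related}

Let $X$ and $\bL$ be as in Theorem~\ref{thm:main}, and let $K'$ be the completion of $k(\mu_{p^\infty})$. In \cite[\S 3]{Shimizu}, Shimizu defines the arithmetic Sen endomorphism $\phi_{\bL}$ of the Liu-Zhu vector bundle $\mathcal H(\bL)$ on $X_{K'}$. Its formation commutes with pullback, and over a classical point $x\in X$ it is Sen's endomorphism of $\bL_{\overline{x}}$. This description is all we need to recover \cite[Theorem 1.2]{Shimizu}.

\begin{cor}\label{cor:endomorphism}
The characteristic polynomial of $\phi_{\bL}$ is the pullback of $P_{\bL}$. In particular, the eigenvalues of $\phi_{\bL}$ are algebraic over $k$, and they do not vary along a connected component of $X_{K'}$.
\end{cor}

\begin{proof}
Over an affinoid open $\Spa(A,A^\circ)\subset X$, let $f\in A\hat{\otimes}_kK'$ be a coefficient of the difference of the two polynomials. For every classical point $x$, the image of $f$ in the product of fields $k(x)\otimes_kK'$ is zero. Expand $f=\sum_nf_n\otimes c_n$ in a Schauder basis $(c_n)$ of $K'$ over $k$. Then $f_n(x)=0$ for all $n$ and $x$. Since $A$ is reduced, $f=0$.
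\end{proof}

\begin{rem}
The lift modulo $t^2$ cannot be dispensed with. For $d\geq1$, the cocycle $U_g=\exp(T_1\log\chi(g))$ defines a continuous semilinear action of $\Gamma_2$ on a free $R$-module of rank one, and it has $\phi=T_1$. So constancy fails for general representations over $R$.
\end{rem}

\end{document}
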